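\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\rel}{\tau_{\mathrm{rel}}}
\newcommand{\mix}{\tau_{\mathrm{mix}}}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Optimal Swapping with Entropy Dampening on Mean-field Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatnagar and Randall showed that the swapping algorithm with entropy dampening distributions mixes in polynomial time for the mean-field Ising model with an external field. We find the optimal polynomial, for any number of spins.

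For the $q$-state mean-field Potts model on $n$ vertices, at every temperature and in every external field, a ladder of $O(\log\log n)$ distributions gives relaxation time $O(n^2\log\log n)$ and mixing time at most $n^2(\log n)^{1+o(1)}$. No ladder does better than order $n^2$. For the Ising model, two distributions give mixing time $\Theta(n^2)$.

When nondegenerate phases coexist, the smallest relaxation time over all ladders has order $n^2$ for $q=2$, $n^2\log^*n$ for $q=3$, and $n^2\log\log n$ for $q\ge4$. With $n$ equally spaced distributions it has order $n^4$.
\end{abstract}

\maketitle

\section{Introduction}

A Markov chain with local moves can stay in one mode of a multimodal distribution for an exponentially long time. The \emph{swapping} algorithm, or \emph{parallel tempering} \cite{Gey}, is a widely used remedy. It runs one replica for each member of a sequence of distributions ending at the target, and lets neighboring replicas exchange states. To use it one must choose a path of distributions, and then a \emph{ladder} of points on that path. Mean-field spin systems are a standard test of both choices.

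Madras and Zheng \cite{MZ} proved that swapping along the usual temperature path mixes polynomially for the mean-field Ising model without a field. Bhatnagar and Randall \cite{BR} proved that this path fails for the 3-state Potts model, whatever the ladder, because it runs into a first-order phase transition. Glauber and Swendsen--Wang dynamics are also exponentially slow at that transition \cite{CDLLPS,GLP}. The same paper \cite{BR} introduced a different path, the \emph{entropy dampening} distributions. Its first main theorem is that the resulting chain, called \emph{Flat-swap}, mixes polynomially for the Ising model in any field. The degree of the polynomial was not specified, and swapping for the Potts model was left open.

General lower bounds on the spectral gap of swapping were given by Woodard, Schmidler and Huber \cite{WSH} and by Lee and Shen \cite{LS}. For continuous state spaces, Dong and Tong \cite{DT} studied the gain from additional replicas on mixtures, and Son \cite{Son} proved polynomial bounds for double-well potentials. The closest work to ours is that of Rudzis \cite{Rud}, who recently obtained a polynomial relaxation time for the mean-field $q$-state Potts model. He tilts the base measure by the entropy, which is a variant of entropy dampening. His general bound is optimized by a geometric ladder. Its degree is proportional to a bound on the first two moments of the normalized energy, and this quantity grows linearly with $q$ (compare \eqref{eq:mean} below).

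We show that the correct degree is $2$, for every $q$, every temperature and every field. This includes first-order transitions and degenerate critical points, and it holds for the mixing time from the worst initial state. When nondegenerate phases coexist we determine the best relaxation time over all ladders up to a constant factor. The best ladder is far from geometric. It is dense at the flat end, where replicas change phase, and it grows doubly exponentially, or faster, at the cold end.

Several ideas in the proofs come from earlier work. Routing a state through the hottest level is the method of \cite{MZ,BR}, and using the heaviest mode as a placeholder on the way is from \cite{WSH}. Combining local Poincar\'e inequalities with estimates on differences of means follows \cite{MS,DT}. The integrations by parts in Section~\ref{sec:mix} are of a kind familiar from the study of Witten Laplacians \cite{HN}. As in \cite{BR}, the models can be sampled by other means, and our interest is in the algorithm.

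Sections~\ref{sec:spin} and~\ref{sec:swap} define the model and the chain, and Section~\ref{sec:results} states the results. Section~\ref{sec:rel} bounds the relaxation time for an arbitrary ladder. Section~\ref{sec:mix} bounds the mixing time, and Section~\ref{sec:ising} sharpens this for the Ising model. The lower bounds are in Section~\ref{sec:lower}.

\section{Spin Systems and Markov Chains}\label{sec:spin}

Fix an integer $q\ge2$, an inverse temperature $\beta\ge0$ and a field $h\in\mathbb R^q$, and put $d=q-1$. The \emph{type} of a configuration $\omega\in\Omega=\{1,\dots,q\}^n$ is $\sigma=(\sigma_1,\dots,\sigma_q)$, where $\sigma_a$ counts the vertices of color $a$. The mean-field Potts distribution is
\[
\pi(\omega)\propto\exp\Big(\frac{\beta}{2n}\sum_a\sigma_a^2+\sum_ah_a\sigma_a\Big),
\]
and $q=2$ is the Ising model. This is the scaling in which the phase transition occurs; our $\beta$ is $n$ times the inverse temperature of \cite{BR}.

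Throughout, $n$ is large. Positive constants $c,C$ and implied constants may depend on $q,\beta,h$, but not on $n$ or on the ladder. We write $\log^*n$ for the number of logarithms needed to bring $n$ down to at most $1$.

\subsection{Markov Chains}
Let $P$ be irreducible and reversible with respect to $\Pi$, with Dirichlet form
\[
\cE(f)=\tfrac12\sum_{X,Y}\Pi(X)P(X,Y)(f(X)-f(Y))^2.
\]
The \emph{relaxation time} $\rel=\max_f\Var_\Pi(f)/\cE(f)$ is the inverse of the spectral gap. The \emph{mixing time} $\tau(\varepsilon)$ is the first $T$ with $\max_X\|P^T(X,\cdot)-\Pi\|_{tv}\le\varepsilon$, and $\mix=\tau(1/4)$. We use the standard bounds \cite[Chapters 4 and 12]{LP}
\[
\tau(\varepsilon)\le\lceil\log_2(1/\varepsilon)\rceil\mix,\qquad \mix\ge(\rel-1)\log2 .
\]
Our chains hold with probability at least $1/(2q)$. Their eigenvalues are therefore at least $-1+1/q$, and
\begin{equation}\label{eq:L2}
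\|P^T(X,\cdot)-\Pi\|_{tv}\le\Pi(X)^{-1/2}e^{-T/\max(\rel,q)}.
\end{equation}
For a product measure we use the Efron--Stein inequality $\Var f\le\sum_i\E\Var_if$, where $\Var_i$ is the variance in coordinate $i$.

\subsection{Mean-field Models}
Let $S(\sigma)$ be the $\pi$-probability of the type $\sigma$, and set
\[
U_n(\sigma)=\frac1n\log\frac{\max S}{S(\sigma)}\ge0 .
\]
We identify the simplex of probability vectors $x\in\mathbb R^q$ with a subset of $\mathbb R^d$ through the first $d$ coordinates. The \emph{free energy} is
\[
U(x)=\sum_au_a(x_a)-\text{const},\qquad u_a(z)=z\log z-\tfrac12\beta z^2-h_az,
\]
normalized by $\min U=0$. Since $u_a'(0+)=-\infty$, its minimizers lie in the open simplex. Stirling's formula gives
\[
\log S(\sigma)=c_n-nU(\sigma/n)-\tfrac12\sum_a\log\frac{\sigma_a+1}{n}+O(1),
\]
with $c_n$ independent of $\sigma$. Hence $\log\max S=c_n+O(1)$, and
\begin{equation}\label{eq:stirling}
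U_n(\sigma)=U(\sigma/n)+O(1/n)
\end{equation}
uniformly on compact subsets of the open simplex. On the whole simplex the error is $O(n^{-1}\log n)$. In particular $U_n$ is bounded.

We say that there is \emph{nondegenerate coexistence} if $U$ has at least two global minimizers and its Hessian is positive definite at all of them. For $h=0$ this holds when $q=2$ and $\beta>2$. It also holds when $q\ge3$ and $\beta\ge\beta_c=\frac{2(q-1)}{q-2}\log(q-1)$, by \cite{EW}. This includes the point $q=3$, $\beta=4\log2$ at which ordinary swapping is slow.

\section{Swapping with Entropy Dampening Distributions}\label{sec:swap}

For $0\le t\le n$, the entropy dampening distribution of \cite{BR} is
\[
\rho_t(\omega)\propto\pi(\omega)^{t/n}\binom{n}{\sigma_1,\dots,\sigma_q}^{t/n-1}.
\]
We also write $\rho_t$ for the law of the type, so that $\rho_t(\sigma)=e^{-tU_n(\sigma)}/Z(t)$ for a normalizing constant $Z(t)$. Thus $\rho_0$ is uniform on types and $\rho_n=\pi$.

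A \emph{ladder} is a sequence $0=t_0<t_1<\dots<t_M=n$. The ladder used in \cite{BR} is $t_i=in/M$. The \emph{Flat-swap} chain $P$ has state space $\Omega^{M+1}$ and stationary distribution $\Pi=\rho_{t_0}\otimes\dots\otimes\rho_{t_M}$. It makes each of the following moves with probability $1/2$.

\begin{itemize}
\item A \textbf{level move} chooses $i\in\{0,\dots,M\}$, a vertex and a color uniformly. It proposes to give that color to that vertex in replica $i$.
\item A \textbf{swap move} chooses $j\in\{1,\dots,M\}$ uniformly. It proposes the state $X^j$ obtained from the current state $X$ by exchanging replicas $j-1$ and $j$.
\end{itemize}
Proposals are accepted according to the Metropolis rule for $\Pi$.

The types of the replicas form a Markov chain $\overline P$, whose stationary distribution we also call $\Pi$. A level move joins $\sigma$ to $\sigma'=\sigma-e_a+e_b$, and the conductance of this edge at level $t$ is
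\begin{equation}\label{eq:cond}
c_t(\sigma,\sigma')=\frac{\min\{\sigma_a\rho_t(\sigma),\,\sigma'_b\rho_t(\sigma')\}}{nq}.
\qquad\text{Also,}\qquad
\frac{S(\sigma')}{S(\sigma)}=\frac{\sigma_a}{\sigma'_b}\,e^{O(1)} .
\end{equation}
Let $D_t(\varphi)=\sum c_t(\sigma,\sigma')(\varphi(\sigma)-\varphi(\sigma'))^2$, summed over edges. For a function $f$ of $M+1$ types, let $\cD_i(f)$ be $D_{t_i}$ applied in coordinate $i$ and averaged over the other coordinates. Let
\[
\cS_j(f)=\tfrac12\sum_X\min\{\Pi(X),\Pi(X^j)\}(f(X)-f(X^j))^2 .
\]
The Dirichlet form of $\overline P$ is then
\begin{equation}\label{eq:form}
\cE(f)=\frac1{2(M+1)}\sum_{i=0}^M\cD_i(f)+\frac1{2M}\sum_{j=1}^M\cS_j(f).
\end{equation}

\section{Results for Mean-Field Models}\label{sec:results}

The first two theorems make no assumption on the parameters. Time is counted in steps of $P$, each of which is one single-vertex update or one exchange.

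\begin{maintheorem}\label{thm:main}
For every $q\ge2$, $\beta\ge0$ and $h\in\mathbb R^q$ there is an explicit ladder with $M=O(\log\log n)$ for which Flat-swap satisfies
\[
\rel=O(n^2\log\log n),\qquad \mix\le n^2\log n\,(\log\log n)^{O(1)}.
\]
For every ladder, both $\rel$ and $\mix$ are $\Omega(n^2)$.
\end{maintheorem}

For the Ising model, the setting of \cite[Theorem 1]{BR}, the logarithms can be removed.

\begin{maintheorem}\label{thm:ising}
For $q=2$ and every $\beta\ge0$ and $h$, Flat-swap with the two distributions $\rho_0$ and $\pi$ has $\rel=\Theta(n^2)$ and $\mix=\Theta(n^2)$.
\end{maintheorem}

For $q\ge3$ they cannot be removed altogether.

\begin{maintheorem}\label{thm:opt}
Under nondegenerate coexistence, the infimum of $\rel$ over all ladders, of all lengths, is
\[
\Theta(n^2)\ \text{ if }q=2,\qquad \Theta(n^2\log^*n)\ \text{ if }q=3,\qquad \Theta(n^2\log\log n)\ \text{ if }q\ge4 .
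\]
\end{maintheorem}

We also find the order of the relaxation time for the original ladder.

\begin{maintheorem}\label{thm:equal}
Let $t_i=in/M$. For every $q,\beta,h$ and $M\ge n$ we have $\rel=O(Mn^3+M^3)$. For $q=2$ and $M\le n$ we have $\rel=O(M^2n^2)$. Under nondegenerate coexistence both bounds are sharp up to constants, provided $M\le n^{O(1)}$. In particular $M=n$ then gives $\rel=\Theta(n^4)$ for every $q$.
\end{maintheorem}

We do not determine the exact order of the best mixing time for $q\ge3$. Our upper and lower bounds on it differ by a factor $(\log n)^{1+o(1)}$. We also make no claim of uniformity in $q$, $\beta$ or $h$.

\section{The Relaxation Time of Flat-Swap}\label{sec:rel}

We state the technical lemmas as they are needed and prove them in Section~\ref{sec:tech}.

\subsection{Preliminaries}
It is enough to study the chain on types.

\begin{lemma}\label{lem:lift}
For every ladder, $\rel(\overline P)\le\rel(P)\le\max\{\rel(\overline P),CnM\}$ and $\mix(P)\le C\mix(\overline P)+Cn^2M^2$.
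\end{lemma}

The next lemma describes the free energy locally. All $u_a$ have second derivative $u''(z)=1/z-\beta$. Put
\[
\nu(x)=\max_{a\ne b}\big(-u''(x_a)-u''(x_b)\big)_+ .
\]

\begin{lemma}\label{lem:local}
Every point $x^*$ of the open simplex has a neighborhood on which one of the following holds.
\begin{enumerate}[(A)]
\item In suitable smooth coordinates $y$ centered at $x^*$, we have $U-U(x^*)=\pm y_1^m\pm y_2^2\pm\dots\pm y_d^2$ for an integer $m\ge2$.
\item $|U-U(x^*)|\le C(|\nabla U|^2+\nu^3)$, and $x^*$ is not a local minimum.
\end{enumerate}
\end{lemma}

It follows that $U$ has finitely many global minimizers $x^1,x^2,\dots$, and that near $x^w$ it has the form $y_1^{k_w}+y_2^2+\dots+y_d^2$ with $k_w$ even. Set
\[
\alpha_w=\frac1{k_w}+\frac{d-1}2\le\frac d2,\qquad \alpha=\min_w\alpha_w,\qquad k=\max_wk_w,\qquad \kappa=\frac2k\le1 .
\]
Let $B_w$ be a small fixed cube around $x^w$ in the coordinates $y$, chosen so that the $B_w$ are disjoint compact subsets of the open simplex. The \emph{well} $A_w$ is the set of types $\sigma$ with $\sigma/n+[0,1/n]^d\subset B_w$. Outside the wells we have $U_n\ge\delta$ for a constant $\delta>0$.

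We partition the types into \emph{blocks}. Each well is a block, and each remaining type is a block by itself. For a block $\ell$ write
\[
p_t(\ell)=\rho_t(\ell),\qquad \mu_t^\ell=\rho_t(\cdot\mid\ell).
\]
We abbreviate $\mu_t^{A_w}$ to $\mu_t^w$ and put $Z_w(t)=Z(t)p_t(A_w)$. Let $*$ be a well with $\alpha_w=\alpha$.

\begin{lemma}\label{lem:weights}
Uniformly in $0\le t\le n$, we have $Z_w(t)\asymp n^d(1+t)^{-\alpha_w}$ and $Z(t)\asymp n^d(1+t)^{-\alpha}$. In particular $p_t(*)\ge c$. Moreover, for every ladder,
\[
\prod_{j=1}^M\max_\ell\frac{p_{t_j}(\ell)}{p_{t_{j-1}}(\ell)}\le C .
\]
\end{lemma}

\begin{lemma}\label{lem:poincare}
Let $\varphi$ be a function on types.
\begin{enumerate}[(i)]
\item If $t\le1$, then $\Var_{\rho_t}\varphi\le Cn^2D_t(\varphi)$.
\item If $0\le s\le t\le n$, then $Z_w(t)\Var_{\mu_t^w}\varphi\le Cn^2(1+t)^{-2/k_w}Z(s)D_s(\varphi)$.
\end{enumerate}
\end{lemma}

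The number of colors enters through the cost of moving mass from $\mu_s^w$ to the more concentrated measure $\mu_t^w$. Define $\Phi(r)=(r-1)^2$ for $1\le r\le2$. For $r>2$ define
\[
\Phi(r)=\begin{cases}1&\text{if }q=2,\\ \log^2r&\text{if }q=3\text{ and }k=2,\\ r^{d/2}&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:mean}
Let $0\le s<t\le n$ and $r=(1+t)/(1+s)$. For every block $\ell$ we have $\mu_t^\ell\le Cr^{d/2}\mu_s^\ell$, and
\[
\sum_\ell p_s(\ell)\big(\mu_s^\ell\varphi-\mu_t^\ell\varphi\big)^2\le Cn^2(1+s)^{-\kappa}\Phi(r)D_s(\varphi).
\]
\end{lemma}

\subsection{A Bound for Every Ladder}
Given a ladder, put
\[
I_0=\{i:t_i\le1\},\qquad r_j=\frac{1+t_j}{1+t_{j-1}},\qquad Q_j=(1+t_{j-1})^{-\kappa}\Phi(r_j).
\]

\begin{proposition}\label{prop:gap}
For every ladder,
\[
\rel\le CM^2\Big(\frac{n^2}{|I_0|}+n^2\sum_{j=1}^MQ_j+\sum_{j=1}^Mr_j^{d/2}\Big).
\]
\end{proposition}

\begin{proof}
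By Lemma~\ref{lem:lift} we may work with $\overline P$. Fix $f$, and write $\cD_i$ and $\cS_j$ for $\cD_i(f)$ and $\cS_j(f)$. Let $\lambda=(\lambda_0,\dots,\lambda_M)$ list the blocks of the replicas. Its law is $p=\bigotimes_ip_{t_i}$. With $g(\lambda)=\E[f\mid\lambda]$ we have
\[
\Var f=\E\Var(f\mid\lambda)+\Var g .
\]
We bound the two terms separately, so that their costs add rather than multiply.

\medskip\noindent\underline{\bf The restrictions.}
Given $\lambda$, the replicas are independent. Efron--Stein and Lemma~\ref{lem:poincare}(ii) give
\begin{equation}\label{eq:restr}
\E\Var(f\mid\lambda)\le Cn^2\sum_i\cD_i .
\end{equation}

\medskip\noindent\underline{\bf Swaps in the projection.}
We claim that
\begin{equation}\label{eq:projswap}
\overline\cS_j:=\sum_\lambda\min\{p(\lambda),p(\lambda^j)\}(g(\lambda)-g(\lambda^j))^2\le Cr_j^{d/2}\cS_j+Cn^2Q_j\cD_{j-1}.
\end{equation}
By Jensen's inequality we may fix all coordinates except $j-1$ and $j$. Put $s=t_{j-1}$ and $t=t_j$. Then $g(\ell,\ell')=(\mu_s^\ell\otimes\mu_t^{\ell'})f$, and we compare it with $G(\ell,\ell')=(\mu_t^\ell\otimes\mu_t^{\ell'})f$. Lemma~\ref{lem:mean}, applied in the first coordinate, gives
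\[
\sum_{\ell,\ell'}p_s(\ell)p_t(\ell')\big(g(\ell,\ell')-G(\ell,\ell')\big)^2\le Cn^2Q_j\cD_{j-1}.
\]
Next,
\[
\big(G(\ell,\ell')-G(\ell',\ell)\big)^2\le\sum_{y\in\ell,\,z\in\ell'}\mu_t^\ell(y)\mu_t^{\ell'}(z)\big(f(y,z)-f(z,y)\big)^2 .
\]
The density bound in Lemma~\ref{lem:mean}, used once for $\ell$ and once for $\ell'$, gives
\[
\min\{p_s(\ell)p_t(\ell'),p_s(\ell')p_t(\ell)\}\,\mu_t^\ell(y)\mu_t^{\ell'}(z)\le Cr_j^{d/2}\min\{\rho_s(y)\rho_t(z),\rho_s(z)\rho_t(y)\}.
\]
Now \eqref{eq:projswap} follows by writing $g(\ell,\ell')-g(\ell',\ell)$ as a sum of three differences, passing through $G(\ell,\ell')$ and $G(\ell',\ell)$.

\medskip\noindent\underline{\bf Paths in the projection.}
For $i\in I_0$, Jensen's inequality and Lemma~\ref{lem:poincare}(i) give
\begin{equation}\label{eq:hot}
\E\Var_ig\le\E\Var_if\le Cn^2\cD_i .
\end{equation}
Choose $m\in I_0$ with $\cD_m$ smallest, and let $i\notin I_0$, so that $i>m$. Starting from $\lambda\sim p$, we replace $\lambda_i$ by $*$ along the following path.
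\begin{enumerate}[1)]
\item Replace $\lambda_m$ by $*$.
\item Carry $*$ from level $m$ to level $i$ by adjacent swaps.
\item Carry $\lambda_i$, which is now at level $i-1$, to level $m$ by adjacent swaps.
\item Replace this entry by $\lambda_m$.
\end{enumerate}

Let $\eta$ be the state at any fixed intermediate step. It is independent of $\lambda_m$. Apart from the inserted $*$, it consists of the entries $\lambda_l$ with $l\ne m$, each at some level $l'\le l$, and the intervals $(l',l]$ are disjoint. Hence the density of the law of $\eta$ with respect to $p$ is at most
\[
\frac1{\min_jp_{t_j}(*)}\prod_j\max_\ell\frac{p_{t_j}(\ell)}{p_{t_{j-1}}(\ell)}\le C,
\]
by Lemma~\ref{lem:weights}. Here we used that every factor in the product is at least $1$.

This density bound holds both before and after a swap at $j$. So the mean square change of $g$ in that swap is at most $C\overline\cS_j$. Steps 1) and 4) each compare an intermediate state $\eta$ with the state obtained by putting the independent sample $\lambda_m$ at level $m$. In these steps the mean square change is at most $C\,\E\Var_mg$.

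Each $j$ is used at most twice. By Minkowski's inequality, \eqref{eq:projswap}, \eqref{eq:hot} and Cauchy--Schwarz,
\begin{align*}
\E\Var_ig&\le Cn^2\cD_m+C\Big(\sum_j\overline\cS_j^{1/2}\Big)^2\\
&\le Cn^2\Big(\frac1{|I_0|}+\sum_jQ_j\Big)\sum_l\cD_l+C\Big(\sum_jr_j^{d/2}\Big)\sum_j\cS_j .
\end{align*}
Sum this over $i\notin I_0$, sum \eqref{eq:hot} over $i\in I_0$, and apply Efron--Stein to $g$. Adding \eqref{eq:restr} and comparing with \eqref{eq:form} proves the proposition, since $|I_0|\le M+1$.
\end{proof}

\subsection{Choosing the Ladder}\label{sec:ladder}

\medskip\noindent\underline{\bf Equal spacing.}
If $M\ge n$, then $|I_0|\ge M/n$ and $r_j\le2$. Also
\[
\sum_jQ_j\le\sum_{j\ge0}\Big(\frac{n/M}{1+jn/M}\Big)^2\le\frac{2n}M .
\]
Proposition~\ref{prop:gap} gives $\rel=O(Mn^3+M^3)$.

If $q=2$ and $M\le n$, then $Q_1\le1$ and $r_j-1\le1/(j-1)$ for $j\ge2$. So $\sum Q_j\le C$ and $\sum r_j^{1/2}\le Cn$, which gives $\rel=O(M^2n^2)$. These are the upper bounds in Theorem~\ref{thm:equal}. The case $M=1$ gives the upper bounds on $\rel$ for $q=2$ in Theorems~\ref{thm:ising} and~\ref{thm:opt}.

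\medskip\noindent\underline{\bf The sparse ladder.}
Let
\[
K=\lceil\log\log n\rceil,\qquad \Lambda(z)=2z^{\kappa/d}.
\]
Write $z_j=1+t_j$, and set
\[
z_j=\Big(\frac K{K-j}\Big)^k\quad(0\le j<K),\qquad z_j=z_{j-1}\Lambda(z_{j-1})\quad(j\ge K).
\]
The recursion is used as long as it gives a value at most $(n+1)/2$, and then the ladder ends with $t_M=n$. The ladder depends on $\beta$ and $h$ only through $k$. Each step of the recursion multiplies $\log z_j$ by at least $1+\kappa/d$, so $M\asymp K$. Also $|I_0|\ge(1-2^{-1/k})K$.

For $j<K$ we have $r_j=(1+1/(K-j))^k$. Therefore
\[
Q_j\le C\Big(\frac{K-j+1}K\Big)^2\frac1{(K-j)^2}\le\frac C{K^2}.
\]
For $j\ge K$ we have $2\le r_j\le2\Lambda(z_{j-1})$. Therefore
\begin{equation}\label{eq:cold}
Q_j\le Cz_{j-1}^{-\kappa/2},\qquad r_j^{d/2}\le Cn .
\end{equation}
In this range the $z_j$ at least double, and $z_{K-1}^{-\kappa/2}=1/K$. Altogether $\sum_jQ_j\le C/K$, and Proposition~\ref{prop:gap} gives
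\[
\rel\le CK^2(n^2/K+Kn)=O(Kn^2).
\]
This is the upper bound on $\rel$ in Theorem~\ref{thm:main}, and in Theorem~\ref{thm:opt} for $q\ge4$.

If $q=3$ and $k=2$, use the same construction with $K=\log^*n$ and $\Lambda(z)=2\exp(z^{1/4})$. Once $z$ is large, two steps of the recursion take $z$ beyond $e^z$, so again $M\asymp K$. Now $\Phi(r)=\log^2r$ for $r>2$, $\kappa=1$ and $d=2$, so \eqref{eq:cold} still holds. Hence $\rel=O(n^2\log^*n)$.

\subsection{Proofs of Technical Lemmas}\label{sec:tech}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Let $\psi$ be a function on $\Omega$, and let $\omega^{uv}$ be $\omega$ with the colors of $u$ and $v$ exchanged. The random transposition walk has spectral gap of order $1/n$ \cite{DS}. Therefore, under $\rho_t$,
\[
\E\Var(\psi\mid\sigma)\le\frac Cn\sum_{u<v}\E\big(\psi(\omega)-\psi(\omega^{uv})\big)^2 .
\]
Suppose the two vertices have colors $a\ne b$ with $\sigma_a\le\sigma_b$. Carry out the exchange in two level moves, first recoloring the vertex of color $a$. The intermediate configuration has weight
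\[
e^{O(1)}\big((\sigma_b+1)/\sigma_a\big)^{1-t/n}\rho_t(\omega)\ge c\rho_t(\omega).
\]
Each level move is used by $O(n)$ exchanges and is proposed with probability $1/(nq)$. So $\E\Var(\psi\mid\sigma)$ is at most $Cn$ times the Dirichlet form of the level moves on $\Omega$.

Functions of the types form a $P$-invariant subspace of $L^2(\Pi)$, on which $P$ acts as $\overline P$. By reversibility its orthogonal complement is also invariant. The bound just proved and Efron--Stein show that $I-P\ge c/(nM)$ on the complement. This proves the first claim.

For the second, split the density of a point mass at $X$ into its components in the two subspaces. The first component is within $1/8$ of the constant $1$ in $L^1$ after $C\mix(\overline P)$ steps. After $T$ steps the second has $L^2$ norm at most $\Pi(X)^{-1/2}e^{-cT/(nM)}$, and $\Pi(X)\ge e^{-CnM}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
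We first show that $U$ has only countably many critical points. For $\beta=0$ it is strictly convex. For $\beta>0$, a critical point satisfies $\log x_a-\beta x_a=\lambda+h_a$ for all $a$ and some $\lambda$. The function $\log z-\beta z$ has two inverse branches $\xi_\pm$. They are analytic on $(-\infty,-1-\log\beta)$, and at $-\infty$ they tend to $0$ and $\infty$ respectively. For each choice of branches, $\sum_a\xi_\pm(\lambda+h_a)$ is thus a nonconstant analytic function on a half-line. It equals $1$ for only countably many $\lambda$, and the endpoint of the half-line contributes finitely many more points.

If $\nabla U(x^*)\ne0$ or $\nu(x^*)>0$, then $x^*$ is not a local minimum and (B) holds by continuity. Otherwise let $I=\{a:u''(x_a^*)\le0\}$. If $|I|\ge2$, then $\nu(x^*)=0$ forces $x_a^*=1/\beta$ for all $a\in I$.

Suppose $|I|\le2$. The Hessian is the form $\sum u''(x^*_a)y_a^2$ on $\{\sum y_a=0\}$. It is positive definite if $I$ is empty. Otherwise it becomes positive definite on imposing $y_a=0$ for one $a\in I$. So its kernel has dimension at most one. The splitting lemma \cite[\S11]{AGV} gives analytic coordinates in which
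\[
U-U(x^*)=v(y_1)\pm y_2^2\pm\dots\pm y_d^2 .
\]
The function $v$ is not identically zero, because there is no curve of critical points. Reparametrizing $y_1$ gives (A).

Suppose $|I|\ge3$. Along $2e_a-e_b-e_{b'}$, with $a,b,b'\in I$ distinct, the first two derivatives of $U$ vanish at $x^*$ and the third does not. So $x^*$ is not a local minimum. Write $x=x^*+y$ with $y$ small, and put
\[
\xi=\max_{a\in I}|y_a|,\qquad \zeta=\max_{a\notin I}|y_a|,
\]
with $\zeta=0$ if $I$ contains every color. The increment $u_a'(x_a)-u_a'(x_a^*)$ is $O(\xi^2)$ for $a\in I$, and it has size at least $c|y_a|$ for $a\notin I$. Hence
\[
|U-U(x^*)|\le C(\xi^3+\zeta^2),\qquad \zeta\le C(|\nabla U|+\xi^2).
\]
Among $m\ge3$ numbers with sum zero, the two largest add up to at least $1/(m-1)$ times the largest absolute value. Since $|\sum_{a\in I}y_a|\le q\zeta$, there are distinct $a,b\in I$ with $y_a+y_b\ge c\xi-C\zeta$. Now $u''(1/\beta+y)=-\beta^2y+O(y^2)$, so
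\[
\nu\ge c\xi-C\zeta-C\xi^2 .
\]
For small $y$ this gives $\xi\le C(\nu+|\nabla U|)$, and (B) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Let $B'_w$ be the union of the cubes $\sigma/n+[0,1/n]^d$ over $\sigma\in A_w$. It lies in $B_w$ and contains a fixed neighborhood of $x^w$. Pass to the coordinates $y$, and rescale $y_1$ by $t^{-1/k_w}$ and the other coordinates by $t^{-1/2}$. For $t\ge1$ and $m\in\{0,1\}$ this gives
\[
\int_{B'_w}U^me^{-tU}\,dx=c_w\alpha_w^m\,t^{-\alpha_w-m}\big(1+O(t^{-1/k_w})\big),\qquad c_w>0 .
\]
By \eqref{eq:stirling}, $U_n(\sigma)=U(x)+O(1/n)$ on the cube of $\sigma$. So passing from integrals to sums changes the weights by factors $e^{O(t/n)}$. This yields the estimate for $Z_w(t)$. It also yields, for $1\le t\le n$,
\begin{equation}\label{eq:mean}
\mu_t^wU_n=\frac{\alpha_w}t+O\big(t^{-1-1/k}+n^{-1}\big).
\end{equation}

Types outside the wells contribute $O(n^de^{-\delta t})$ to $Z(t)$, which gives the estimate for $Z(t)$. Wells with $\alpha_w>\alpha$ have mass $O(t^{\alpha-\alpha_w})$. Hence $\rho_tU_n=\alpha/t+O(t^{-1-\varepsilon}+n^{-1})$ for some $0<\varepsilon\le1/k$.

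We conclude that for every block $\ell$ and all $0\le t\le n$,
\[
\frac{d}{dt}\log p_t(\ell)=\rho_tU_n-\mu_t^\ell U_n\le C\big((1+t)^{-1-\varepsilon}+n^{-1}\big).
\]
For bounded $t$ this holds because $U_n$ is bounded. For larger $t$ it follows from \eqref{eq:mean} if $\ell$ is a well, and from $U_n\ge\delta$ otherwise. The right side does not depend on $\ell$ and has bounded integral over $[0,n]$. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poincare}]
(i) For $t\le1$ we have $\rho_t\asymp\rho_0$, so we may take $t=0$. By \eqref{eq:cond},
\[
c_0(\sigma,\sigma')\ge c\,\rho_0(\sigma)\frac{\sigma_a\sigma_b'}{n(n+q-1)} .
\]
Up to the constant, the right side is the conductance of the P\'olya urn chain. This chain removes a uniform ball and adds color $b$ with probability proportional to one plus the number of remaining balls of that color. Its eigenfunctions are the orthogonal polynomials for $\rho_0$. Those of degree $m$ have eigenvalue \cite{KZ}
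\begin{equation}\label{eq:hahn}
1-\frac{m(m+q-1)}{n(n+q-1)},\qquad 0\le m\le n .
\end{equation}
Its spectral gap is therefore of order $n^{-2}$, which gives (i).

(ii) Let $F$ be the multilinear interpolation of $\varphi$ on the cubes of $n^{-1}\mathbb Z^d$. On each cube, $n^d\int F^2$ is comparable to the sum of $\varphi^2$ over the corners. Likewise $n^{d-2}\int|\nabla F|^2$ is comparable to the sum of squared increments over the edges, and these edges are level moves. On a compact subset $B$ of the open simplex, \eqref{eq:stirling} and \eqref{eq:cond} give $c_s\asymp\rho_s$ and $e^{-sU}\asymp e^{-sU_n}$ on each cube. Since $U\ge0$, for $s\le t$ we obtain
\begin{equation}\label{eq:interp}
n^d\int_B|\nabla F|^2e^{-tU}\le n^d\int_B|\nabla F|^2e^{-sU}\le Cn^2Z(s)D_s(\varphi).
\end{equation}

In the coordinates $y$, the measure $e^{-tU}dy$ on $B_w$ is a product of one-dimensional log-concave measures. Each has variance $O((1+t)^{-2/k_w})$. The Poincar\'e constant of a log-concave measure on the line is at most a universal multiple of its variance \cite{Bob}, and Poincar\'e inequalities tensorize. The change of coordinates costs a constant factor. Therefore
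\[
Z_w(t)\Var_{\mu_t^w}\varphi\le Cn^d\inf_{a\in\mathbb R}\int_{B_w}(F-a)^2e^{-tU}\le Cn^d(1+t)^{-2/k_w}\int_{B_w}|\nabla F|^2e^{-tU},
\]
and \eqref{eq:interp} gives (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
Singleton blocks are trivial and the number of wells is bounded, so consider one well. The density of $\mu_t^w$ with respect to $\mu_s^w$ is
\[
\frac{Z_w(s)}{Z_w(t)}e^{-(t-s)U_n}\le Cr^{\alpha_w}\le Cr^{d/2}.
\]

Suppose $r\le2$. Since $1-e^{-z}\le z$, the variance of this density under $\mu_s^w$ is at most $C(t-s)^2\mu_s^w(U_n^2)$. We have $(1+s)^2U_n^2\le Ce^{sU_n/2}$ and $Z_w(s/2)\le CZ_w(s)$. So this variance is at most $C(r-1)^2$, and Cauchy--Schwarz gives
\begin{equation}\label{eq:chi}
(\mu_s^w\varphi-\mu_t^w\varphi)^2\le C(r-1)^2\Var_{\mu_s^w}\varphi .
\end{equation}
Lemma~\ref{lem:poincare}(ii) finishes this case.

If $r>2$, pass from $s$ to $t$ through the points $s_m$ with $1+s_m=2^m(1+s)$, for $0\le m<\log_2r$. Apply \eqref{eq:chi} and Lemmas~\ref{lem:weights} and~\ref{lem:poincare}(ii) to the step that starts at $s_m$. The squared change in the mean is at most
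\[
Cn^2(1+s)^{-\kappa}\,2^{m(\alpha_w-2/k_w)}\,\frac{D_s(\varphi)}{p_s(A_w)} .
\]
The exponent $\alpha_w-2/k_w=(d-1)/2-1/k_w$ is negative if $d=1$, zero if $d=k_w=2$, and always less than $d/2$. Summing the square roots over $m$ gives the claim.
\end{proof}

\section{Mixing from an Arbitrary Initial State}\label{sec:mix}

Applying \eqref{eq:L2} at the worst state would lose a factor of at least $n$. Instead we follow the total energy
\[
H(X)=\sum_it_iU_n(\sigma^i),\qquad X=(\sigma^0,\dots,\sigma^M),
\]
as it decreases. We will show that the descent can be slow only near a small set of values of $H$.

\subsection{A Hardy Inequality}

\begin{lemma}\label{lem:hardy}
There is a finite set $\cC\subset\mathbb R$, independent of $n$, such that for all $0\le t\le n$ and all $\varphi$,
\[
\sum_\sigma\rho_t(\sigma)\,t\dist(U_n(\sigma),\cC)\,\varphi(\sigma)^2\le Cn^2D_t(\varphi)+C\sum_\sigma\rho_t(\sigma)\varphi(\sigma)^2 .
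\]
\end{lemma}

\begin{proof}
We may assume $t\ge1$. Cover the closed simplex by finitely many relatively open sets of two kinds.
\begin{itemize}
\item Boundary sets $\{x_b<\eta,\ x_a>1/(2q)\}$, where $\eta$ is a small constant.
\item Neighborhoods given by Lemma~\ref{lem:local}, shrunk to be relatively compact in the original neighborhoods.
\end{itemize}
Let $\cC$ consist of the values $U(x^*)$ at the centers of the sets of the second kind. Take a subordinate smooth partition of unity $\sum\chi_l^2=1$. We have
\[
D_t(\chi_l\varphi)\le2D_t(\varphi)+Cn^{-2}\sum\rho_t\varphi^2 .
\]
So we may assume that $\varphi$ is supported in a fixed compact subset of one set of the cover.

\medskip\noindent\underline{Case 1:} A boundary set.
Take a line in direction $e_b-e_a$ that meets the support of $\varphi$. Index it by $m=\sigma_b$, from $0$ to $m_1=\lceil\eta n\rceil$, where $\varphi$ vanishes. Put $\theta=t/n$. If $\eta$ is small, \eqref{eq:cond} gives
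\[
\rho_t(m+1)\ge e^\theta\rho_t(m),\qquad c_t(m,m+1)\ge\frac{(m+1)\rho_t(m)}{nq}.
\]
With $W_m=\sum_{l\le m}\rho_t(l)$, summation by parts gives
\begin{equation}\label{eq:parts}
\sum_{m<m_1}\rho_t(m)\varphi(m)^2\le2\sum_{m<m_1}W_m|\varphi(m)|\,|\varphi(m+1)-\varphi(m)| .
\end{equation}
Here $W_m\le\rho_t(m)\min\{m+1,2/\theta\}\le\rho_t(m)\sqrt{2(m+1)/\theta}$. Applying Cauchy--Schwarz and summing over lines gives $t\sum\rho_t\varphi^2\le8qn^2D_t(\varphi)$. This suffices because $U_n$ is bounded.

\medskip\noindent\underline{Case 2:} An interior set with center $x^*$.
Let $V=U-U(x^*)$, and let $F$ be the multilinear interpolation of $\varphi$. It is Lipschitz and compactly supported in the neighborhood. Write $d\mathfrak m=e^{-tU}dx$. By \eqref{eq:stirling}, \eqref{eq:interp} and the comparison of $F^2$ with $\varphi^2$ on cubes, it is enough to prove
\begin{equation}\label{eq:cont}
\int t|V|F^2\,d\mathfrak m\le C\int(|\nabla F|^2+F^2)\,d\mathfrak m .
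\end{equation}
For a smooth vector field $v$ with $|v|\le C$, integration by parts gives
\begin{equation}\label{eq:field}
\int(t\,v\cdot\nabla U-\dv v)F^2\,d\mathfrak m=2\int F\,v\cdot\nabla F\,d\mathfrak m\le C\int(|\nabla F|^2+F^2)\,d\mathfrak m .
\end{equation}

Under (A), the field $v_0=\frac{y_1}m\partial_{y_1}+\sum_{l\ge2}\frac{y_l}2\partial_{y_l}$ satisfies $v_0\cdot\nabla U=V$. For $v=\tanh(tV)v_0$ we get
\[
t\,v\cdot\nabla U-\dv v=tV\tanh(tV)-\frac{tV}{\cosh^2(tV)}-\tanh(tV)\dv v_0\ge t|V|-C,
\]
which proves \eqref{eq:cont}.

Under (B), taking $v=\nabla U$ in \eqref{eq:field} bounds $\int t|\nabla U|^2F^2\,d\mathfrak m$ by the right side of \eqref{eq:cont}. To treat $\nu^3$, let $\partial$ be the derivative along $e_a-e_b$. For compactly supported Lipschitz $G$,
\[
0\le\int(\partial G-tG\,\partial U)^2\,d\mathfrak m=\int\big((\partial G)^2+tG^2\,\partial^2U\big)\,d\mathfrak m .
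\]
Take $G=wF$, where $w=(-\partial^2U)_+=(-u''(x_a)-u''(x_b))_+$ is bounded and Lipschitz. Then
\[
\int tw^3F^2\,d\mathfrak m\le\int(\partial(wF))^2\,d\mathfrak m\le C\int(|\nabla F|^2+F^2)\,d\mathfrak m .
\]
Summing over the pairs $a,b$ and using (B) proves \eqref{eq:cont}.
\end{proof}

\subsection{Descent of the Energy}
We use the sparse ladder with $K=\lceil\log\log n\rceil$. It satisfies $\rel\le CMn^2$, and $t_j\ge2t_{j-1}$ whenever $t_{j-1}\ge\log n$.

Let $N$ be the number of states of $\overline P$, and put $L=\log N+10\log n$. Then $M\le L\le CM\log n$. We have $0\le H\le CnM$, and $\Pi=e^{-H}/\mathcal Z$ with $1\le\mathcal Z\le N$. For $m\ge2$ define the \emph{shell}
\[
\Sigma_m=\{X:mL\le H(X)<(m+3)L\}.
\]
We consider only nonempty shells. Let $\gamma_m$ be the minimum of $\cE(f)/\E f^2$ over nonzero $f$ supported on $\Sigma_m$. Since $\Pi(\Sigma_m)\le Ne^{-2L}\le1/2$, the bound on $\rel$ gives
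\begin{equation}\label{eq:slow}
\gamma_m\ge c/(Mn^2).
\end{equation}

Most shells do much better. Let $\cV$ be the set of sums $\sum_{i=i_0}^Mt_ic_i$, where $0\le i_0\le M+1$ and $c_{i_0}\ge\dots\ge c_M$ belong to $\cC$. Such a sequence is determined by its multiplicities, so $|\cV|\le(M+2)^{|\cC|}$.

\begin{lemma}\label{lem:shell}
There is a constant $C_1$ such that if $s=\dist(mL,\cV)\ge C_1ML$, then $\gamma_m\ge cs/(M^2n^2)$.
\end{lemma}

\begin{proof}
Let $f$ be supported on $\Sigma_m$. Call $X\in\Sigma_m$ \emph{inverted} if some swap lowers $H$ by more than $3L$. Such a swap is always accepted and leaves the shell. Hence
\[
\E[f^2;\text{inverted}]\le\sum_j\cS_j(f).
\]

Suppose $X\in\Sigma_m$ is not inverted, so that for all $j$,
\[
(t_j-t_{j-1})\big(U_n(\sigma^j)-U_n(\sigma^{j-1})\big)\le3L .
\]
Let $c_i\in\cC$ be a point nearest to $U_n(\sigma^i)$, and put $R(X)=\sum_it_i|U_n(\sigma^i)-c_i|$. Let $i_0$ be the first index with $t_{i_0}\ge C_0(R+L)$, or $M+1$ if there is none. For $j>i_0$ we have $t_j-t_{j-1}\ge t_{j-1}$, and therefore
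\[
c_j-c_{j-1}\le\frac{3L+R}{t_{j-1}}\le\frac3{C_0}.
\]
Choose $C_0\ge1$ so that $3/C_0$ is less than the smallest spacing in $\cC$. Then $c_{i_0}\ge\dots\ge c_M$. The levels below $i_0$ contribute at most $CM(R+L)$ to $H$. Thus $s\le CM(R+L)$, and for large $C_1$ this gives $R(X)\ge cs/M$.

Summing Lemma~\ref{lem:hardy} over the levels gives $\E[Rf^2]\le Cn^2\sum_i\cD_i(f)+CM\,\E f^2$. Combining the two cases,
\[
\frac{cs}M\,\E f^2\le\frac{cs}M\sum_j\cS_j(f)+Cn^2\sum_i\cD_i(f)+CM\,\E f^2 .
\]
Since $s/M\ge C_1M$, the last term can be absorbed on the left when $C_1$ is large. Since $0\in\cV$, we also have $s/M\le Cn$. The lemma now follows from \eqref{eq:form}.
\end{proof}

\begin{proof}[Proof of the upper bound on $\mix$ in Theorem~\ref{thm:main}]
Let $T_m=\lceil2L/\gamma_m\rceil$ and $T=\sum_mT_m$. There are $O(nM)$ shells. At most $CM|\cV|$ of them fail the hypothesis of Lemma~\ref{lem:shell}, and for these we use \eqref{eq:slow}. The others contribute at most a harmonic sum for each point of $\cV$. Hence
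\[
T\le CM|\cV|\cdot LMn^2+C|\cV|M^2n^2\log n\le CM^{|\cC|+3}n^2\log n .
\]

Start $\overline P$ at a state $X$ with $mL\le H(X)<(m+1)L$, where $m\ge2$. The kernel killed on leaving $\Sigma_m$ has $L^2$ norm $1-\gamma_m$, by the Perron--Frobenius theorem. So the probability of staying in $\Sigma_m$ for $T_m$ steps is at most
\[
\big(\Pi(\Sigma_m)/\Pi(X)\big)^{1/2}e^{-\gamma_mT_m}\le(Ne^L)^{1/2}e^{-2L}\le e^{-L}.
\]
By stationarity, $\overline P^{\,l}(X,Y)\le\Pi(Y)/\Pi(X)$ for every $l$. So the probability of reaching $\{H\ge(m+3)L\}$ within $T_m$ steps is at most $T_mNe^{-2L}\le T_me^{-L}$. Outside these two events, the chain reaches $\{H<mL\}$ within $T_m$ steps.

Now iterate, using the strong Markov property. Each $m$ occurs at most once. So from any initial state, the chain reaches $\{H<2L\}$ within $T$ steps with probability at least $1-2Te^{-L}=1-o(1)$.

Every state with $H<2L$ has stationary probability at least $e^{-3L}$. By \eqref{eq:L2}, a further $CL\rel$ steps bring the distance to stationarity below $1/4$. Thus $\mix(\overline P)\le CM^{|\cC|+3}n^2\log n$. Lemma~\ref{lem:lift} gives the same bound for $P$, and $M=O(\log\log n)$.
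\end{proof}

\section{Two Replicas Suffice for the Ising Model}\label{sec:ising}

Let $q=2$ and $M=1$. We know that $\rel=O(n^2)$, and by Lemma~\ref{lem:lift} it remains to show that $\mix(\overline P)=O(n^2)$. Let $0<\gamma_1\le\gamma_2\le\cdots$ now denote the nonzero eigenvalues of $I-\overline P$, and put $\Theta_0=\sum_i1/\gamma_i$. The first lemma is a form of a result of Aldous \cite{Ald}. We include a short proof using a maximal function, as in \cite{BHP}.

\begin{lemma}
$\mix(\overline P)\le C\Theta_0$.
\end{lemma}

\begin{proof}
Let $\tau$ be the time to hit an independent target with law $\Pi$. From every initial state, $\E\tau=\Theta_0$ \cite[Chapters 10 and 12]{LP}. For a set $A$ put
\[
a_s=\overline P^{\,s}(1_A-\Pi(A)),\qquad a^*=\sup_{s\ge T}|a_s| .
\]
The state at time $\tau$ has law $\Pi$, so
\[
|\overline P^{\,2T}(X,A)-\Pi(A)|\le\Theta_0/T+\|a^*\|_2 .
\]
All $\gamma_i$ lie in $[1/\Theta_0,3/2]$. Hence $\|a_s\|_2\le e^{-cs/\Theta_0}$ and $\|a_s-a_{s+1}\|_2\le C/s$. From $(a^*)^2\le\sum_{s\ge T}|a_s^2-a_{s+1}^2|$ we get $\|a^*\|_2^2\le C\Theta_0/T$. Take $T$ to be a large multiple of $\Theta_0$.
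\end{proof}

\begin{lemma}
$\Theta_0=O(n^2)$.
\end{lemma}

\begin{proof}
Let $a_l$ and $b_m$, for $0\le l,m\le n$, be the eigenvalues of the forms $D_0$ and $D_n$ in increasing order. By \eqref{eq:hahn} and the min--max principle, $a_l\ge cl^2/n^2$. We have $\cE\ge\frac14(\cD_0+\cD_1)$, and the form $\cD_0+\cD_1$ has eigenvalues $a_l+b_m$. Also $\gamma_1\ge c/n^2$. Therefore
\begin{equation}\label{eq:theta}
\Theta_0\le\sum_{l,m}\frac C{n^{-2}+a_l+b_m}\le Cn\sum_m(n^{-2}+b_m)^{-1/2}.
\end{equation}
We claim that for $C/n\le\varepsilon\le1$,
\begin{equation}\label{eq:count}
\#\{m:b_m<c\varepsilon^2\}\le C(1+n\varepsilon^{4/3}).
\end{equation}

Index the types by $m=\sigma_1$. By \eqref{eq:cond}, $c_n(m,m+1)\ge c\min\{S(m),S(m+1)\}$. With $z_m=(m+1)/(n+1)$, a direct calculation gives
\[
\log\frac{S(m+1)}{S(m)}=-U'(z_m)+O(1/n),
\]
uniformly in $m$. Call the edge $(m,m+1)$ \emph{flat} if $|U'(z_m)|\le2\varepsilon$, and \emph{steep} otherwise. Since $U''''\ge c$, the set $\{|U'|\le2\varepsilon\}$ consists of at most three intervals, of total length $O(\varepsilon^{1/3})$. So by deleting $O(1+n\varepsilon^{4/3})$ edges we can cut $\{0,\dots,n\}$ into pieces of two kinds.

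A piece of the first kind has at most $1/\varepsilon$ edges, all flat. On it $S$ varies by a bounded factor, so its Poincar\'e constant is $O(\varepsilon^{-2})$.

On a piece of the second kind, $S$ grows by a factor at least $e^\varepsilon$ at each step toward one endpoint. Apply \eqref{eq:parts} in that direction, to $\varphi$ minus its value at that endpoint, with $W_m\le2S(m)/\varepsilon$. The Poincar\'e constant is again $O(\varepsilon^{-2})$.

Deleting edges only lowers eigenvalues. So the number of $b_m$ below $c\varepsilon^2$ is at most the number of pieces, which proves \eqref{eq:count}. Summing over dyadic $\varepsilon\in[C/n,1]$ gives
\[
\sum_m(n^{-2}+b_m)^{-1/2}\le Cn+C\sum_\varepsilon\frac{1+n\varepsilon^{4/3}}\varepsilon\le Cn .
\]
Together with \eqref{eq:theta}, this proves the lemma.
\end{proof}

The two lemmas give the upper bound on $\mix$ in Theorem~\ref{thm:ising}.

\section{Lower Bounds}\label{sec:lower}

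All our test functions have the form
\[
F(X)=\sum_{i=0}^Ma_i\,\psi(\sigma^i/n).
\]
If every $a_i$ equals $1$, then swaps do not change $F$.

First take $a_i=1$ and $\psi(x)=x_1$. Then $\cE(F)\le n^{-2}$, and $\Var F\ge\Var_{\rho_0}\psi\ge c$. So every ladder has $\rel=\Omega(n^2)$, and hence $\mix=\Omega(n^2)$. This completes Theorems~\ref{thm:main} and~\ref{thm:ising}, and Theorem~\ref{thm:opt} for $q=2$.

From now on assume nondegenerate coexistence. Every $\alpha_w$ equals $d/2$, so $p_t(A_w)\ge c$ for all $w$ and $t$. Choose a coordinate in which two minimizers differ. Its variance under $\pi$ is at least $c$. The argument above therefore gives $\rel=\Omega(n^2)$ for swapping with single-vertex level moves along \emph{any} sequence of distributions ending at $\pi$.

\subsection{The Cost of Many Levels}
Let $\psi$ be a fixed smooth function with values in $[0,1]$, equal to $1$ on $B_1$ and to $0$ on the other $B_w$. Then $\Var_{\rho_t}\psi\ge c$ for all $t$. An edge on which $\psi$ changes has an endpoint outside the wells, so $D_t(\psi)\le Cn^{-2}e^{-ct}$ by Lemma~\ref{lem:weights}. Hence
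\[
\Var F\ge c\sum_ia_i^2,\qquad \cE(F)\le\frac C{Mn^2}\sum_ia_i^2e^{-ct_i}+\frac CM\sum_j(a_j-a_{j-1})^2 .
\]
Taking $a_i=1$ shows that for every ladder,
\begin{equation}\label{eq:many}
\rel\ge\frac{cM^2n^2}{\sum_ie^{-ct_i}}\ge cMn^2 .
\end{equation}

For $t_i=in/M$, the denominator in \eqref{eq:many} is $O(1+M/n)$. This gives $\rel\ge cM^2n^2$ when $M\le n$, and $\rel\ge cMn^3$ when $M\ge n$. For the same ladder take $a_i=(i/M-1/2)_+$. Then $\Var F\ge cM$ and $\cE(F)\le Ce^{-cn}+C/M^2$, so $\rel\ge cM^3$ when $M\le n^{O(1)}$. This completes the proof of Theorem~\ref{thm:equal}.

\subsection{The Cost of a Wide Gap}
A short ladder must contain a wide gap. In dimension $d\ge2$, a replica on the hot side of such a gap is slow to find the narrow peak occupied by the cold side. Put
\[
\varepsilon(t)=1/\log t\ \text{ if }q=3,\qquad \varepsilon(t)=t^{-1/4}\ \text{ if }q\ge4 .
\]

\begin{lemma}\label{lem:wide}
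Let $q\ge3$. There is a constant $C_2$ such that, for every ladder and every $j$ with $t_j\ge C_2$,
\[
\rel\ge\frac{cn^2}{(1+t_{j-1})^{d/2}\,\varepsilon(t_j)} .
\]
\end{lemma}

\begin{proof}
Write $t=t_j$ and $\varrho=|x-x^1|$. Let $\psi=1$ for $\varrho\le t^{-1/4}$. If $d\ge3$, let $\psi$ decrease linearly in $\varrho$, reaching $0$ at $\varrho=2t^{-1/4}$. If $d=2$, let it decrease linearly in $\log\varrho$, reaching $0$ at $\varrho=t^{-1/8}$. Set $\psi=0$ further out. For large $C_2$ its support lies in $B_1$. Since $t^{-1/4}\ge n^{-1/4}$, these scales are much larger than the mesh $1/n$. Summing the gradient bounds over the lattice gives
\[
\sum_{\text{edges}}\big(\psi(\sigma/n)-\psi(\sigma'/n)\big)^2\le Cn^{d-2}\varepsilon(t).
\]

For $i<j$, every conductance at level $i$ is at most
\[
1/Z(t_i)\le Cn^{-d}(1+t_{j-1})^{d/2}.
\]
For $i\ge j$, the edges on which $\psi$ changes have $U_n\ge ct^{-1/2}\ge ct_i^{-1/2}$, by nondegeneracy and \eqref{eq:stirling}. Their conductances are at most
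\[
Cn^{-d}(1+t_i)^{d/2}e^{-c\sqrt{t_i}}\le Cn^{-d}.
\]
With $a_i=1$ we conclude that $\cE(F)\le Cn^{-2}(1+t_{j-1})^{d/2}\varepsilon(t)$.

Under $\pi$, both $\{\varrho\le n^{-1/2}\}$ and $A_2$ have probability at least $c$. On these sets $\psi$ equals $1$ and $0$ respectively. So $\Var F\ge\Var_\pi\psi\ge c$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:opt} for $q\ge3$]
Fix a ladder and put $A=\rel/n^2$. By \eqref{eq:many}, $1\le M\le CA$. Let $z_j=\max\{1+t_j,C_3A\}$ for a large constant $C_3$. Then $z_0=C_3A$ and $z_M\ge n$. By Lemma~\ref{lem:wide}, for each $j$ either $t_j<C_2$ or
\[
1/\varepsilon(t_j)\le z_{j-1}^{1+d/2}.
\]

If $q\ge4$, it follows in either case that $z_j\le z_{j-1}^{2d+5}$. Hence
\[
\log\log n\le\log\log z_0+CM\le CA .
\]
If $q=3$, it follows that $z_j\le\exp(\exp z_{j-1})$. Hence
\[
\log^*n\le\log^*z_0+2M\le CA .
\]
These bounds match the upper bounds of Section~\ref{sec:ladder}.
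\end{proof}

\end{document}
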